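\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fp}{\mathsf{p}}

\title[Automatic $p$-adic continued fractions]{Transcendence of $p$-adic continued fractions
without size conditions: automatic, linearly recurrent and Sturmian words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC 11J70, 11J81, 11B85, 68R15}

\begin{document}

\begin{abstract}
Bugeaud proved in 2013 that a real number with an automatic continued fraction is quadratic or
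transcendental. The known $p$-adic analogue requires the partial quotients to be $p$-adically
large compared with their real size. We remove this condition for all automatic words in which
every finite word has a frequency, for all linearly recurrent words, and for all Sturmian words.
We also exclude quadratic values: a Ruban or Browkin continued fraction given by such a word is
transcendental unless the word is ultimately periodic. These results follow from one criterion
for continued fractions over a number field, at a finite or a real place. Its proof combines
Mahler's method, the Hodge index theorem and Siegel's theorem on integral points. The case of
automatic words without frequencies remains open.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Real continued fractions}
The partial quotients of a real algebraic number of degree at least three are not expected to
follow any simple rule. One way to measure simplicity is the number $\fp(m,a)$ of distinct factors
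of length $m$ of the word $a=a_1a_2\cdots$. By Morse and Hedlund \cite{MH38}, $\fp(m,a)>m$ for all
$m$ unless $a$ is ultimately periodic. Three classical families have $\fp(m,a)=O(m)$.
\begin{itemize}
\item The word $a$ is \emph{automatic} if a finite automaton computes $a_\ell$ from the digits of
  $\ell$ in some base \cite{Cob72}.
\item It is \emph{linearly recurrent} if, for some $C$ and all $m$, every factor of length $m$
  occurs in every factor of length $Cm$. Codings of fixed points of primitive morphisms are
  examples \cite{DHS99}.
\item It is \emph{Sturmian} if $\fp(m,a)=m+1$ for all $m$.
\end{itemize}
Queff\'elec \cite{Que98} proved that the Thue--Morse continued fractions are transcendental, and
Allouche, Davison, Queff\'elec and Zamboni \cite{ADQZ01} treated the Sturmian ones. After work of
Adamczewski and Bugeaud \cite{AB05}, Bugeaud \cite{Bug13} used the Subspace Theorem to cover all
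words with $\fp(m,a)=O(m)$ that are not ultimately periodic.

\subsection*{The $p$-adic problem}
A \emph{$p$-adic floor function} is a map $s\colon\Q_p\to\Z[1/p]$ that picks one representative
in each class modulo $p\Z_p$, with $s(0)=0$. The expansion $\alpha=[a_0,a_1,\dots]_s$ of
$\alpha\in\Q_p$ is defined by
\[
  \xi_0=\alpha,\qquad a_\ell=s(\xi_\ell),\qquad \xi_{\ell+1}=(\xi_\ell-a_\ell)^{-1}.
\]
Thus $|a_\ell|_p>1$ for $\ell\ge1$. Ruban \cite{Rub70} takes the representatives in $[0,p)$, and
Browkin \cite{Bro78}, for odd $p$, takes them in $(-p/2,p/2)$. A rational number has a finite
Browkin expansion \cite{Bro78}, and a finite or ultimately periodic Ruban expansion \cite{Lao85}.

The problem is to carry the real theorems over to these expansions. There are two new
difficulties. First, the numerators and denominators of the convergents also grow at the real
place, and this loss can outweigh what a repetition in the word gains at $p$. Second, a quadratic
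number may have a non-periodic expansion \cite{Oot17}, so excluding the degrees above two does not
prove transcendence.

\subsection*{What was known}
\begin{itemize}
\item Ooto \cite{Oot17} proved the transcendence of certain quasi-periodic Ruban continued
  fractions. Longhi, Murru and Saettone \cite{LMS23} treated quasi-periodic and palindromic
  Browkin continued fractions, under conditions on the size of the partial quotients.
\item Capuano, Checcoli, Mula and Terracini \cite{CCMT25} adapted Bugeaud's proof to every floor
  function, for odd $p$. This is the work closest to ours. If $\fp(m,a)=O(m)$, they show that
  $\alpha$ is rational, quadratic or transcendental, provided that $|a_\ell|_p\ge p^k$ for all
  $\ell$, where
  \begin{equation}\label{eq:size}
    k>\max(3,\,6c+2)\,\frac{\log C_\infty}{\log p}.
  \end{equation}
  Here $C_\infty$ bounds the real growth rate of the numerators and denominators, and $c$ measures
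  how early the repetitions in $a$ occur.
\item For words that begin with arbitrarily long palindromes, Kalitzin and Murru \cite{KM26}
  replaced the $p$-adic condition by the bound $p^{1/4}$ on the real growth rate.
\end{itemize}
We know of no earlier theorem on automatic or linearly recurrent words that is free of such
conditions, or that excludes quadratic values.

\subsection*{Results}
Say that $a$ \emph{has frequencies} if, for every finite word $x$, the number of occurrences of
$x$ in $a_1\cdots a_N$, divided by $N$, converges. Every uniformly recurrent automatic word has
frequencies, for instance the Thue--Morse, Rudin--Shapiro and regular paperfolding words. So do
many others, such as the Baum--Sweet word.

\begin{theorem}\label{thm:A}
Let $p$ be a prime, $s$ a $p$-adic floor function and $\alpha=[a_0,a_1,a_2,\dots]_s$. Suppose that
$a_1a_2\cdots$ is automatic, has frequencies, and is not ultimately periodic. Then $\alpha$ is
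rational or transcendental. For the floor functions of Ruban and Browkin, $\alpha$ is
transcendental.
\end{theorem}

\begin{theorem}\label{thm:B}
The conclusions of Theorem~\ref{thm:A} also hold if $a_1a_2\cdots$ is Sturmian, or if it is
linearly recurrent and not ultimately periodic.
\end{theorem}

For example, the Rudin--Shapiro word on the letters $4/3$ and $7/3$ gives a transcendental Ruban
continued fraction in $\Q_3$. Here $k=1$, and \eqref{eq:size} fails.

Both theorems come from a criterion that is not tied to $\Q_p$. An infinite word $c$ has
\emph{uniform frequencies} if, for every finite word $x$, the number of occurrences of $x$ in $u$,
divided by $|u|$, converges as $|u|\to\infty$ through all factors $u$ of $c$. We call an infinite
word $c$ over a finite alphabet $\cI$ a \emph{good rescaling} of $a$ if there are finite words
$W_{n,i}$ ($n\ge1$, $i\in\cI$) with the following properties.
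\begin{itemize}
\item[(R1)] There are $C$ and $\lambda_n\to\infty$ with $\lambda_n\le|W_{n,i}|\le C\lambda_n$ for
  all $n$ and $i$.
\item[(R2)] For every $j$, the word $W_{n,c_1}\cdots W_{n,c_j}$ is a prefix of $a$ for all large
  $n$.
\item[(R3)] The word $c$ has uniform frequencies, and $\fp(m,c)=O(m)$.
\end{itemize}

\begin{theorem}\label{thm:C}
Let $K$ be a number field, $v$ a place of $K$, and $a=a_1a_2\cdots$ a word over a finite subset of
$K$. Assume that $v$ is finite and $|a_\ell|_v>1$ for all $\ell$, or that $v$ is real and
$a_\ell\ge1$ for all $\ell$. Put $\xi_\ell=[a_\ell,a_{\ell+1},\dots]\in K_v$ and $\xi=\xi_1$.
Suppose that $a$ has a good rescaling, and that $\xi$ is algebraic and not in $K$. Then
$\xi_\ell=\xi_{\ell'}$ for some $\ell<\ell'$. In particular, $\xi$ is quadratic over $K$.
\end{theorem}

The real case covers, for instance, continued fractions whose partial quotients are rational but
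not integral.

\subsection*{The method}
Consider the tuple $x_n$ of the matrices of the words $W_{n,i}$. Along a subsequence, these tuples
are dense $S$-integral points of a variety $V$. The proof has three steps.
\begin{itemize}
\item An auxiliary function shows that the continued fraction converges to the constant $\xi$
  along a whole divisor at infinity of $V$. By conjugation, it converges to a conjugate
  $\xi'\ne\xi$ along another divisor.
\item The growth rate of the matrices has to vanish on the way from one limit to another. The
  Hodge index theorem and Siegel's theorem then leave no room for growth along any third kind of
  divisor.
\item One repetition in $c$ now gives a function on $V$ with more zeros than poles. It vanishes
  identically, so two complete quotients agree.
\end{itemize}
The places other than $v$ enter only through integrality and through one constant in Liouville's
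inequality, whose value is irrelevant. This is why no condition like \eqref{eq:size} appears.

The first step is a form of Mahler's method \cite{Mah29}, and uses a division trick of Adamczewski
and Faverjon \cite{AF23}. The passage from points on an analytic hypersurface to their Zariski
closure is in the spirit of Corvaja and Zannier \cite{CZ05}. In the second step we treat growth
rates as functions of a valuation at infinity, as Favre and Jonsson \cite{FJ07} do for polynomial
maps.

\section{Tools}

\subsection{Geometry}
Absolute values on a function field over $\Qb$ are always non-archimedean and trivial on $\Qb$.
One is \emph{divisorial} if it is a positive power of $|g|_E=\exp(-\operatorname{ord}_Eg)$ for a
prime divisor $E$ on a normal model.

\begin{theorem}[Rees; see {\cite[Ch.~10]{SH06}}]\label{thm:rees}
Let $B$ be a finitely generated domain over $\Qb$ and $I=(z_1,\dots,z_k)$ a nonzero proper ideal.
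There are finitely many divisorial absolute values $w$ on the fraction field of $B$, with
$|B|_w\le1$ and $\eps_w=\max_i|z_i|_w<1$, such that the following holds for all $m\ge1$. If
$b\in B$ satisfies $|b|_w\le\eps_w^m$ for each of these $w$, then $b$ is integral over $I^m$.
\end{theorem}

Let $Y$ be a smooth projective variety of dimension $r$ over $\Qb$, with a very ample divisor $H$.
Degrees are taken with respect to $H$. If $r\ge2$, we write $D\cdot D'$ for the intersection number
$D\cdot D'\cdot H^{r-2}$.

\begin{theorem}[Hodge index theorem]\label{thm:hodge}
Let $r\ge2$, and let $D$ be a divisor on $Y$ with real coefficients and $\deg D=0$. Then
$D\cdot D\le0$, with equality only if $D$ is numerically trivial.
\end{theorem}

\begin{theorem}[Totaro {\cite[Thm.~2.1]{Tot00}}]\label{thm:totaro}
Let $r\ge2$, and let $C_1,C_2,C_3$ be nonzero connected effective divisors on $Y$ that are pairwise
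disjoint and numerically proportional. Then there is a morphism from $Y$ onto a smooth curve such
that the support of each $C_i$ is the support of a fibre.
\end{theorem}

Totaro works over $\mathbb C$. The morphism descends to $\Qb$ by specialization.

\begin{theorem}[Siegel; see {\cite[\S7.3]{BG06}}]\label{thm:siegel}
A smooth geometrically irreducible affine curve over a number field with at least three points at
infinity has only finitely many $S$-integral points, for every finite set of places $S$.
\end{theorem}

\subsection{Matrices}
Over a field with a non-archimedean absolute value $w$, let $\|M\|_w$ be the largest absolute
value of an entry of the matrix or vector $M$. Put
\[
  h_w(M)=\log\|M\|_w,\qquad \kappa_w(M,N)=h_w(M)+h_w(N)-h_w(MN)\ge0.
\]
We drop $w$ when it is clear. A $2\times2$ matrix of determinant $\pm1$ has $h(M^{-1})=h(M)\ge0$.
The next lemma is an ultrametric form of the avalanche principle of Goldstein and Schlag
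\cite{GS01}.

\begin{lemma}\label{lem:three}
Let $M,N$ be $2\times2$ matrices of determinant $\pm1$, and let $A$ be such a matrix or a nonzero
row vector. If $\kappa(A,M)+\kappa(M,N)<2h(M)$, then $\kappa(AM,N)=\kappa(M,N)$.
\end{lemma}

\begin{proof}
Matrices invertible over the valuation ring preserve norms. So we may assume that
$M=\operatorname{diag}(e,e')$ with $|e|=\|M\|$ and $|ee'|=1$. Let $A_1,A_2$ be the columns of $A$
and $N_1,N_2$ the rows of $N$. The hypothesis gives $\|AM\|>\|A\|/|e|$, so $\|AM\|=|e|\|A_1\|$.
Likewise $\|MN\|=|e|\|N_1\|$. In $AMN=eA_1N_1+e'A_2N_2$ the first term therefore has norm
$\|AM\|\|MN\|/|e|$. By hypothesis this exceeds $\|A\|\|N\|/|e|$, which bounds the second term.
Hence $h(AMN)=h(AM)+h(MN)-h(M)$.
\end{proof}

\subsection{Words}
The first lemma is in the style of Boshernitzan's criterion for unique ergodicity \cite{Bos92}.
The second uses return words, as in \cite{DHS99}.

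\begin{lemma}\label{lem:freq}
Let $c$ be an infinite word and $C$ a positive integer. Suppose that for every $m$ some word $y_m$
of length $m$ occurs in every factor of $c$ of length $Cm$. Then $c$ has uniform frequencies.
\end{lemma}

\begin{proof}
Let $f(u)$ count the occurrences of a fixed word in $u$. Then $f(uu')=f(u)+f(u')+O(1)$. By Fekete's
lemma, the maximum and the minimum of $f(u)/m$ over the factors of length $m$ have limits $f^+$ and
$f^-$. Every factor of length $3Cm$ has the form $uy_mu'$ with $|u|,|u'|\ge Cm$. For a factor that
maximizes $f$, this gives
\[
  3Cmf^+\le(3C-1)mf^++f(y_m)+o(m).
\]
So $f(y_m)\ge mf^+-o(m)$. A minimizing factor gives $f(y_m)\le mf^-+o(m)$. Hence $f^+=f^-$.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $C$ be a positive integer and $\cL$ a set of finite words. Suppose that, for every $m\ge1$, we
have $\fp(m,a)\le Cm$, the set $\cL$ has more than $m$ words of length $m$, and each of these
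occurs in every factor of $a$ of length $Cm$. Then $a$ has a good rescaling.
\end{lemma}

\begin{proof}
For each $n$ choose $y_n\in\cL$ of length $n$. Two occurrences of $y_n$ at distance $e\le n/C$
would give a factor of period $e$ and length at least $Ce$. This factor would contain all words of
$\cL$ of length $e$, but it has at most $e$ factors of that length. So the occurrences of $y_n$
are more than $n/C$ apart.

Cut $a$ in front of every occurrence of $y_n$ except the first. The pieces have lengths between
$n/C$ and $2Cn$. By a \emph{$t$-run} we mean $t$ consecutive pieces, not including the first piece.
Given a $t$-run and an integer $0\le e<n/C$, take the factor of length $(2Ct+2)n$ that starts $e$
letters before the run. The first $t+1$ occurrences of $y_n$ in this factor are the cuts of the
run. So the factor determines $e$ and the run, and there are at most $C^2(2Ct+2)$ distinct
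$t$-runs. In particular we can label the distinct pieces $W_{n,i}$ by a finite alphabet $\cI$ that
does not depend on $n$; unused labels get any piece. The sequence of labels $c^{(n)}$ satisfies
\[
  \fp(t,c^{(n)})\le C^2(2Ct+2)+1.
\]

Let $m=C(t+1)n$. The word $y_m$ contains at least $t+1$ occurrences of $y_n$, and the first $t+1$
of them delimit $t$ pieces. Every $(2C^3t)$-run has length at least $Cm$. So it contains $y_m$, and
with it these $t$ pieces. Thus one word of length $t$ occurs in every factor of $c^{(n)}$ of length
$3C^3t$.

Pass to a subsequence along which $c^{(n)}$ converges to a word $c$ and, for each $t$, this word of
length $t$ is eventually constant. Then (R1) and (R2) hold, and (R3) follows from
Lemma~\ref{lem:freq}.
\end{proof}

\section{Automatic words: proof of Theorem~\ref{thm:A}}\label{sec:A}

\subsection{The reduction}\label{sec:red}
Here and in Section~\ref{sec:B} we assume Theorem~\ref{thm:C}. It then suffices to find a good
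rescaling of $a=a_1a_2\cdots$. Indeed, if $\alpha=a_0+1/\xi_1$ were algebraic and irrational,
Theorem~\ref{thm:C} with $K=\Q$ and $v=p$ would give $\xi_\ell=\xi_{\ell'}$. Since $\xi_\ell$
determines $a_\ell$ and $\xi_{\ell+1}$, the word $a$ would be ultimately periodic. For the floor
functions of Ruban and Browkin, rational values are excluded by \cite{Lao85} and \cite{Bro78}.

\subsection{The words of positive frequency}
Let $a$ be automatic with frequencies. By Cobham \cite{Cob72}, $a=\chi(b)$, where $\chi$ maps
letters to letters and $b=b_1b_2\cdots$ is a fixed point of a morphism $\sigma$ of constant length
$k\ge2$. Moreover $\fp(m,a)\le\fp(m,b)=O(m)$. We may assume that every letter occurs in $b$.

After replacing $\sigma$ by a power, there are disjoint subalphabets, each stable under $\sigma$,
on which $\sigma$ is primitive, and such that the image of every letter contains a letter of one of
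them. Call the letters of these subalphabets \emph{final}. For a final letter $x$, let $\cL_x$ be
the set of factors of the words $\chi(\sigma^n(x))$. We use three standard consequences of
primitivity.
\begin{itemize}
\item The set $\cL_x$ is the set of factors of a uniformly recurrent word.
\item Each word of $\cL_x$ occurs $\gg k^n$ times in $\chi(\sigma^n(x))$ as $n\to\infty$.
\item For some $C_0$, each word of $\cL_x$ of length $m$ occurs in $\chi(\sigma^n(x))$ as soon as
  $k^n\ge C_0m$.
\end{itemize}
If $x=b_{i+1}$, then $\chi(\sigma^n(x))=a_{ik^n+1}\cdots a_{(i+1)k^n}$. The frequency of any word
in this factor tends to its frequency in $a$. Hence $\cL_x$ is the set $\cL$ of words of positive
frequency in $a$, and does not depend on $x$. Every factor of $a$ of length $2k^{n+1}$ contains
$\chi(\sigma^n(x))$ for some final $x$. So there is $C$ such that, for all $m$,
\begin{equation}\label{eq:synd}
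  \text{every word of $\cL$ of length $m$ occurs in every factor of $a$ of length $Cm$.}
\end{equation}
If $\cL$ has more than $m$ words of length $m$ for every $m$, Lemma~\ref{lem:cut} finishes the
proof.

\subsection{The periodic case}
Otherwise, by \cite{MH38}, $\cL$ is the set of factors of $\omega^\infty$ for a primitive word
$\omega$, say of length $q$. Let $k^n\ge4q$. For $i\ge1$, let $e_i$ be the least integer in $[0,q)$
such that $\omega$ occurs in $a$ right after position $ik^n+e_i$, and put $e_i=0$ if there is none.
Cut $a$ after the positions $ik^n+e_i$.

The pieces have lengths between $k^n-q$ and $k^n+q$. The piece after the $i$-th cut depends only on
$n$ and on the pair $b_{i+1}b_{i+2}$. Call two pairs equivalent if they give the same piece, and
keep an infinite set of $n$ for which this relation is the same. Let $c$ be the sequence of the
classes, preceded by a new letter for the first piece. Then (R1) and (R2) hold, and
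$\fp(m,c)\le\fp(m+1,b)+1=O(m)$.

Fix one such $n$. Inside a factor of $a$ that belongs to $\cL$, and away from its ends, the pieces
are powers $\omega^{f_i}$ with
\[
  f_i=\lceil(i+1)k^n/q+\rho\rceil-\lceil ik^n/q+\rho\rceil,
\]
where $\rho$ depends on the position of the factor. As $k^n/q$ is rational, the sequence $(f_i)$ is
periodic, and up to a shift it does not depend on $\rho$. By \eqref{eq:synd}, there is therefore
$C'$ such that, for every $t$, one word of length $t$ occurs in every factor of $c$ of length
$C't$. Lemma~\ref{lem:freq} gives (R3).\qed

\section{Linearly recurrent and Sturmian words: proof of Theorem~\ref{thm:B}}\label{sec:B}

By \S\ref{sec:red} we again need a good rescaling. If $a$ is linearly recurrent and not ultimately
periodic, Lemma~\ref{lem:cut} applies with $\cL$ the set of all factors of $a$.

A Sturmian word is linearly recurrent if its slope has bounded partial quotients \cite{Dur03}.
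Otherwise its Diophantine exponent is infinite \cite[Prop.~11.1]{AB11}. This gives, for every $n$,
a word $U_n$ and a nonempty word $V_n$ such that $a$ and $U_nV_n^\infty$ share a prefix of length
$n\lambda_n$, where $\lambda_n=|U_nV_n|$. Since $a$ is not ultimately periodic,
$\lambda_n\to\infty$. Let $W_{n,2}$ be the shortest power of $V_n$ of length at least $\lambda_n$,
and let $W_{n,1}=U_nW_{n,2}$. Both lengths lie in $[\lambda_n,3\lambda_n]$, so $c=1222\cdots$ is a
good rescaling.\qed

\section{The criterion: proof of Theorem~\ref{thm:C}}\label{sec:C}

Let $c$ be a good rescaling of $a$, and let $\xi$ be algebraic and not in $K$. Extend $|\cdot|_v$
from $K(\xi)$ to $\Qb$. For a nonempty word $u=u_1\cdots u_\ell$ in the letters of $a$, put
\[
  M(u)=\begin{pmatrix}u_1&1\\1&0\end{pmatrix}\cdots\begin{pmatrix}u_\ell&1\\1&0\end{pmatrix},
\]
and let $N(u)$ be its upper left entry. In both cases of the theorem, the recurrence for
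continuants gives some $\vartheta>1$ with
\begin{equation}\label{eq:cont}
  \|M(u)\|_v=|N(u)|_v\ge\vartheta^{|u|-1},\qquad |N(uu')|_v\ge|N(u)|_v\,|N(u')|_v.
\end{equation}
If $u$ is a prefix of $a$, the usual formulas for convergents show that
\begin{equation}\label{eq:conv}
  (1,-\xi)M(u)\ \text{ is a nonzero multiple of }(1,-\xi_{|u|+1})\text{ and has norm }
  O(\vartheta^{-|u|})\text{ at }v.
\end{equation}

\subsection{The points}
Put $x_n=(M(W_{n,i}))_{i\in\cI}$. These points of affine space are $S$-integral for a fixed finite
set $S$ of places of $K$. By (R1), their logarithmic heights are $O(\lambda_n)$.

Let $V$ be minimal among the Zariski closed sets over $\Qb$ that contain $x_n$ for infinitely many
$n$, and keep only those $n$. Then $V$ is irreducible, and a proper closed subset of $V$ contains
$x_n$ for only finitely many $n$. Being the closure of a set of $K$-points, $V$ is defined over
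$K$. By \eqref{eq:cont} the $x_n$ are unbounded at $v$, so $r=\dim V\ge1$. Put $F=\Qb(V)$.

Let $g\in\Qb[V]$ be nonzero. Then $g(x_n)\ne0$ for large $n$, and by Liouville's inequality
$\lambda_n^{-1}\log|g(x_n)|_v$ is bounded. The ring $\Qb[V]$ is countable. After passing to a
subsequence, we may thus assume that
\[
  |g|_\nu=\lim_{n\to\infty}|g(x_n)|_v^{1/\lambda_n}
\]
exists for every $g$. This defines a non-archimedean absolute value $\nu$ on $F$, trivial on $\Qb$.

The coordinates on $V$ form matrices $X_i$ ($i\in\cI$) over $K[V]$, of determinant $\pm1$. For a
word $u$ over $\cI$ let $X_u$ be the corresponding product, and put $P_j=X_{c_1}\cdots X_{c_j}$. By
(R1), (R2) and \eqref{eq:conv},
\begin{equation}\label{eq:decay}
  \|(1,-\xi)P_j\|_\nu\le\vartheta^{-j}\qquad(j\ge1).
\end{equation}

\subsection{The auxiliary function}
Write
\[
  X_i=e_i\begin{pmatrix}1&\beta_i\\ \alpha_i&\alpha_i\beta_i+z_i\end{pmatrix},\qquad
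  z_i=\pm e_i^{-2}.
\]
The upper left entry of $X_iX_j$ is $e_ie_j(1+\beta_i\alpha_j)$. By \eqref{eq:cont},
\[
  |e_i|_\nu>1,\qquad |\alpha_i|_\nu,\ |\beta_i|_\nu\le1,\qquad |1+\beta_i\alpha_j|_\nu=1.
\]
Put $\gamma_{ij}=(1+\beta_i\alpha_j)^{-1}$. Let $B$ be the $\Qb$-algebra generated by all
$\alpha_i$, $\beta_i$, $e_i^{-1}$, $z_i$ and $\gamma_{ij}$. Its fraction field is $F$. Let $I$ be
the ideal of $B$ generated by the $z_i$. Call an absolute value $w$ on $F$ \emph{admissible} if
$|B|_w\le1$ and $\eps_w=\max_i|z_i|_w<1$. Then $\nu$ is admissible, and so $I$ is proper.

Let $B_D$ be the $K(\xi)$-span of the monomials of degree at most $D$ in the listed generators. For
large $D$, its dimension over $K(\xi)$ is a polynomial in $D$ of degree $r$. For $b\in B_D$, the
number $b(x_n)\in K(\xi)$ has logarithmic height $O(D\lambda_n)+O_b(1)$. So Liouville's inequality
gives a constant $C_1$, independent of $b$ and $D$, with
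\begin{equation}\label{eq:liou}
  |b|_\nu\ge\exp(-C_1D)\qquad\text{for }0\ne b\in B_D.
\end{equation}

\begin{proposition}\label{prop:div}
There is an admissible divisorial absolute value $w$ with $\|(1,-\xi)P_j\|_w\to0$.
\end{proposition}

\begin{proof}
We define series $\tau_m=\alpha_{c_m}+\delta_m$ in $B[[\zeta]]$, for all $m\ge1$ at once, by
$\delta_m(0)=0$ and
\[
  \delta_m=\frac{\zeta z_i\tau_{m+1}}{1+\beta_i\tau_{m+1}}
  =\zeta z_i\gamma_{ij}(\alpha_j+\delta_{m+1})\sum_{l\ge0}(-\beta_i\gamma_{ij}\delta_{m+1})^l,
  \qquad i=c_m,\ j=c_{m+1}.
\]
This determines the coefficients of $\zeta^t$ by induction on $t\ge1$. The same induction shows
that the coefficient of $\zeta^t$ in $\delta_m$ lies in $I^t\cap B_{5t-2}$. Put $g=\tau_1-1/\xi$.
Then the coefficient of $\zeta^t$ in $g^j$ lies in $I^t\cap B_{5t+j}$.

Let $w$ be admissible. All these series converge at $\zeta=1$ in the completion of $F$ at $w$. Let
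$g_w$ be the value of $g$ there. A direct computation gives, at $\zeta=1$,
\[
  (-\tau_m,1)\,X_i=\frac{e_iz_i}{1+\beta_i\tau_{m+1}}\,(-\tau_{m+1},1),\qquad i=c_m.
\]
The scalar has absolute value $|e_i|_w^{-1}<1$, and $|\tau_m|_w\le1$. So
$\|(-\tau_1,1)P_j\|_w\to0$. As $\det P_j=\pm1$, any two row vectors with this property are
proportional. Hence $\|(1,-\xi)P_j\|_w\to0$ if and only if $g_w=0$. In particular $g_\nu=0$, by
\eqref{eq:decay}.

Let $\mathcal R$ be the finite set of absolute values given by Theorem~\ref{thm:rees}. Suppose that
$g_w\ne0$ for every $w\in\mathcal R$. Choose positive integers $N_0$ and $\Lambda$ with
\[
  |g_w|_w\ge\eps_w^{N_0}\quad(w\in\mathcal R),\qquad \eps_\nu^\Lambda<\exp(-C_1),
\]
and put $J=(5\Lambda+1)^r$. Let $D$ be large and $T=\Lambda D$. For $0\le j\le J$ let
$g_j\in B_{5T+J}$ be the sum of the coefficients of $\zeta^0,\dots,\zeta^{T-1}$ in $g^j$. Then
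$|g_j-g_w^j|_w\le\eps_w^T$ for every admissible $w$.

The ratio $\dim B_{D+5T+J}/\dim B_D$ tends to $J$ as $D\to\infty$. So there are
$A_0,\dots,A_J\in B_D$, not all zero, with $\sum_jA_jg_j=0$. Let $j_0$ be the least index with
$A_{j_0}\ne0$, and put
\[
  b=\sum_{j\ge j_0}A_jg_{j-j_0}\in B.
\]
For admissible $w$ we have $|g_w^{j_0}b|_w\le\eps_w^T$. Hence $|b|_w\le\eps_w^{T-JN_0}$ for all
$w\in\mathcal R$. By Theorem~\ref{thm:rees}, $b$ is integral over $I^{T-JN_0}$, and therefore
$|b|_\nu\le\eps_\nu^{T-JN_0}$. Since $g_\nu=0$, we also have $|b-A_{j_0}|_\nu\le\eps_\nu^T$. Thus
\[
  |A_{j_0}|_\nu\le\eps_\nu^{\Lambda D-JN_0}.
\]
For large $D$ this contradicts \eqref{eq:liou}. So $g_w=0$ for some $w\in\mathcal R$.
\end{proof}

\subsection{Hyperbolic absolute values}
For any absolute value $w$ on $F$, Fekete's lemma allows us to define
\[
  L(w)=\lim_{m\to\infty}\frac1m\max_{|u|=m}h_w(X_u)\ge0,
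\]
where $u$ runs through the factors of $c$. Call $w$ \emph{hyperbolic} if $L(w)>0$ and
$h_w(X_u)/|u|\to L(w)$ as $|u|\to\infty$ through all factors of $c$. The next lemma is an
ultrametric counterpart of known facts on real cocycles over uniquely ergodic systems
\cite{Fur97}.

\begin{lemma}\label{lem:hyp}
\textup{(i)} The absolute value $w$ is hyperbolic if and only if there is $R\ge1$ such that
\begin{equation}\label{eq:star}
  \kappa_w(X_u,X_{u'})<h_w(X_{u''})
\end{equation}
for all factors $uu'$ and $u''$ of $c$ with $|u|=|u'|=|u''|=R$.

\textup{(ii)} If $w$ is hyperbolic and $y$ is a nonzero row vector, then $h_w(yP_j)/j$ tends to
$L(w)$ or to $-L(w)$.
\end{lemma}

\begin{proof}
(i) If $w$ is hyperbolic, the left side of \eqref{eq:star} is $o(R)$ and the right side is
$L(w)R+o(R)$. Conversely, assume \eqref{eq:star}. For $|u|=|u'|=R$ put
$f(uu')=h(X_{u'})-\kappa(X_u,X_{u'})>0$. Let $u_1\cdots u_m$ be a factor with all $|u_i|=R$. By
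Lemma~\ref{lem:three} and induction,
$\kappa(X_{u_1\cdots u_i},X_{u_{i+1}})=\kappa(X_{u_i},X_{u_{i+1}})$. Hence
\begin{equation}\label{eq:sum}
  h(X_{u_1\cdots u_m})=h(X_{u_1})+\sum_{i<m}f(u_iu_{i+1}).
\end{equation}
Deleting fewer than $R$ letters at each end of a factor $u$ changes $h(X_u)$ by $O(1)$. Apply
\eqref{eq:sum} with each of the $R$ possible offsets and add. This shows that $R\,h(X_u)$ is, up to
$O(1)$, the sum of $f$ over all occurrences in $u$ of words of length $2R$. Since $c$ has uniform
frequencies, $h(X_u)/|u|$ has a positive limit.

(ii) Cut $c$ into words of length $R$, with matrices $M_1,M_2,\dots$, and put
$y_m=yM_1\cdots M_m$. Suppose first that, for some $m$,
\[
  \kappa(y_{m-1},M_m)+\kappa(M_m,M_{m+1})<2h(M_m).
\]
Lemma~\ref{lem:three} gives $\kappa(y_m,M_{m+1})=\kappa(M_m,M_{m+1})$. By \eqref{eq:star} the same
inequality then holds for $m+1$, and so on. By \eqref{eq:sum}, $h(y_m)=h(M_1\cdots M_m)+O(1)$ as
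$m\to\infty$.

If the inequality holds for no $m$, then $h(y_m)-h(y_{m-1})\le\kappa(M_m,M_{m+1})-h(M_m)$ for all
$m$. Summing gives $h(y_m)\le-h(M_1\cdots M_m)+O(1)$. The reverse inequality follows from
$y=y_m(M_1\cdots M_m)^{-1}$.
\end{proof}

For $\theta\in\Qb$, say that $w$ has \emph{type $\theta$} if it is hyperbolic and the limit in (ii)
is $-L(w)$ for $y=(1,-\theta)$. Since $\det P_j=\pm1$, no $w$ has two types.

An admissible $w$ has $\|X_i\|_w=|e_i|_w>1$ and $\|X_iX_j\|_w=|e_ie_j|_w$. So it satisfies
\eqref{eq:star} with $R=1$. Proposition~\ref{prop:div} therefore gives a divisorial absolute value
of type $\xi$. The group $\operatorname{Gal}(\Qb/K)$ acts on $F$ and fixes the $X_i$. As
$\xi\notin K$, we also get a divisorial absolute value of type $\xi'$, for a conjugate
$\xi'\ne\xi$ of $\xi$ over $K$.

\subsection{The boundary}
Let $\overline V$ be the closure of $V$ in projective space. By resolution of singularities there
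is a birational morphism $\pi\colon Y\to\overline V$ with the following properties.
\begin{itemize}
\item The variety $Y$ is smooth and projective over $\Qb$.
\item The set $\Delta=\pi^{-1}(\overline V\setminus V)$ is a divisor with simple normal crossings.
\item The two divisorial absolute values just found come from prime divisors of $Y$.
\end{itemize}
These two divisors lie in $\Delta$, because $e_i$ has a pole along them. Below, $E$, $E'$ and $E''$
denote components of $\Delta$. We write $h_E$ and $L(E)$, and speak of the type of $E$, with
reference to $|\cdot|_E$.

\begin{lemma}\label{lem:fibres}
No morphism $f$ from $Y$ onto a smooth curve has three fibres contained in $\Delta$.
\end{lemma}

\begin{proof}
Suppose that $f$ does. Then $f$ maps $Y\setminus\Delta$ into an affine curve with three points at
infinity. Take a number field containing $K$ over which all these data are defined. For large $n$,
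the point $x_n$ lies in the open set over which $\pi$ is an isomorphism, so we may regard it as a
point of $Y\setminus\Delta$. The coordinates of the affine curve pull back to regular functions on
$Y\setminus\Delta$. These are integral over $\Qb[V]$, since $\pi$ is proper. So the points $f(x_n)$
are $S'$-integral for one finite set $S'$. There are infinitely many of them, because a fibre
contains $x_n$ for only finitely many $n$. This contradicts Theorem~\ref{thm:siegel}.
\end{proof}

Let $g\in\Qb[V]$ be nonzero. Then
\begin{equation}\label{eq:divg}
  \operatorname{div}g=\Gamma-\sum_Eh_E(g)\,E,
\end{equation}
where $\Gamma$ is effective and has no component in $\Delta$.

For the rest of this subsection let $r\ge2$. Let $Z$ be an irreducible component of $E\cap E'$,
where $E\ne E'$. Let $x,x'$ be local equations of $E,E'$ at the generic point of $Z$. Using the
completed local ring, write $g=\sum g_{ij}x^{-i}x'^{-j}$ with coefficients in the function field of
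$Z$. For $t,t'\ge0$, not both zero, the formula
\[
  h_{t,t'}(g)=\max\{it+jt':g_{ij}\ne0\}
\]
defines the logarithm of a monomial absolute value on $F$. We call the segment $t+t'=1$ the
\emph{edge} of $Z$. Its endpoints $(1,0)$ and $(0,1)$ give $|\cdot|_E$ and $|\cdot|_{E'}$.

Let $\mu_Z\ge0$ be the multiplicity of $Z$ in the restriction of $\Gamma$ to $E$. Then the monomial
with $i=h_E(g)$ and $j=h_{E'}(g)-\mu_Z$ occurs in $g$. So, for $t'>0$,
\begin{equation}\label{eq:mu}
  \mu_Z\ge h_{E'}(g)+\frac{t\,h_E(g)-h_{t,t'}(g)}{t'}.
\end{equation}
Intersecting \eqref{eq:divg} with $E$ gives
\begin{equation}\label{eq:int}
  \sum_{E''}h_{E''}(g)\,E''\cdot E=\Gamma\cdot E\ge\sum_{Z\subset E}\mu_Z\deg Z.
\end{equation}
In particular $\mu_Z=O(G)$, where $G=\max_{E''}|h_{E''}(g)|$. The monomials with
$j<h_{E'}(g)-\mu_Z$ are dominated by the one above, and the same holds with $E$ and $E'$ exchanged.
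So only monomials with $|i|,|j|=O(G)$ matter, and $h_{t,t'}(g)$ is Lipschitz on the edge with
constant $O(G)$. This is a simple case of a bound of Boucksom, Favre and Jonsson \cite{BFJ14}.

Now take finitely many elements of $\Qb[V]$, not all zero. Only finitely many of their monomials
matter. So the absolute value of a general $\Qb$-linear combination is the maximum of theirs, at
every $E$ and on every edge. The preceding paragraph thus applies to matrices and vectors. For
$y=(1,-\theta)$ we have $|h_E(yP_j)|\le h_E(P_j)=O(j)$, and $0\le h_E(X_u)=O(|u|)$. Therefore
\begin{equation}\label{eq:lip}
  \text{the functions $h(X_u)/|u|$ and $h(yP_j)/j$ are uniformly Lipschitz on each edge.}
\end{equation}

\begin{lemma}\label{lem:edge}
If $E$ has type $\theta$ and $E'$ does not, then $L$ vanishes somewhere on the edge of $Z$.
\end{lemma}

\begin{proof}
Suppose that $L>0$ on the whole edge. The set of its hyperbolic points is open, by
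Lemma~\ref{lem:hyp}(i). It is also the set where
\[
  \frac1m\Bigl(\max_{|u|=m}h(X_u)-\min_{|u|=m}h(X_u)\Bigr)\to0,
\]
and this set is closed by \eqref{eq:lip}. It contains an endpoint, so it is the whole edge. By
Lemma~\ref{lem:hyp}(ii), $\lim h((1,-\theta)P_j)/j$ exists and is nonzero at each point of the edge.
By \eqref{eq:lip} it is continuous. It is negative at $E$, hence also at $E'$. So $E'$ has type
$\theta$, a contradiction.
\end{proof}

\subsection{Only two classes}
Sort the components $E$ with $L(E)>0$ into three classes: those of type $\xi$, those of type
$\xi'$, and all others. Let $D_1$, $D_2$, $D_3$ be the sums $\sum L(E)E$ over these classes. We
know that $D_1$ and $D_2$ are nonzero.

\begin{proposition}\label{prop:two}
We have $D_3=0$.
\end{proposition}

\begin{proof}
If $r=1$, apply Lemma~\ref{lem:fibres} to the identity map. Let $r\ge2$ and suppose that
$D_3\ne0$.

Call $Z\subset E\cap E'$ a \emph{crossing} if $E$ and $E'$ lie in two different classes. One of the
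two has type $\xi$ or $\xi'$, and the other does not have that type. By Lemma~\ref{lem:edge} we can
fix a zero $(t,t')$ of $L$ on the edge of each crossing. Here $t,t'>0$, because $L$ is positive at
both endpoints. We always let $t$ belong to $E$ and $t'$ to $E'$.

Let $E$ lie in class $i$. Take for $g$ a general linear combination of the entries of all $X_u$,
where $u$ runs through the factors of $c$ of length $m$. In \eqref{eq:int}, use \eqref{eq:mu} at
the crossings and $\mu_Z\ge0$ elsewhere. Divide by $m$ and let $m\to\infty$. This gives
\[
  (D_1+D_2+D_3)\cdot E\ge\sum_{\text{crossings }Z\subset E}
  \Bigl(L(E')+\frac t{t'}L(E)\Bigr)\deg Z.
\]
The two classes other than $i$ contribute exactly $\sum L(E')\deg Z$ to the left side. Cancel this,
multiply by $L(E)$ and sum over class $i$:
\begin{equation}\label{eq:self}
  D_i\cdot D_i\ge\sum_{E\text{ in class }i}\ \sum_{\text{crossings }Z\subset E}
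  \frac t{t'}L(E)^2\deg Z.
\end{equation}

Let $\{i,j,l\}=\{1,2,3\}$, and put $\rho=\deg D_i/\deg D_j$ and $D=D_i-\rho D_j$. By
\eqref{eq:self},
\[
  D\cdot D\ge\sum_Z\Bigl(L(E)\sqrt{t/t'}-\rho\,L(E')\sqrt{t'/t}\Bigr)^2\deg Z+\Sigma.
\]
Here $Z$ runs through the crossings with $E$ in class $i$ and $E'$ in class $j$, and $\Sigma$ has
one positive term for each crossing that involves class $l$. Since $\deg D=0$,
Theorem~\ref{thm:hodge} shows that $D$ is numerically trivial and that no crossing involves class
$l$. This holds for every $l$. So $D_1,D_2,D_3$ are numerically proportional and pairwise disjoint.

Let $C_i$ be the part of $D_i$ on one connected component of its support, and let $j\ne i$. Then
$C_i\cdot D_j=0$ and $D_i\cdot D_j=0$. By proportionality, $C_i\cdot C_i=C_i\cdot D_i=0$ and
$D_j\cdot D_j=0$. By Theorem~\ref{thm:hodge} again, $C_i$ is numerically proportional to $D_j$.
Rescale $C_1,C_2,C_3$ so that they are numerically equivalent. This condition is a system of
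rational linear equations in their coefficients. So we can make the coefficients positive integers
without changing the supports. Theorem~\ref{thm:totaro} now contradicts Lemma~\ref{lem:fibres}.
\end{proof}

\subsection{The count}
Let $D$ be one of $D_1,D_2$ with the larger degree, $D'$ the other one, and $\theta\in\{\xi,\xi'\}$
the type of the components of $D$. Put $y=(1,-\theta)$.

Let $m$ be large. Since $\fp(m,c)=O(m)$, there are $0\le i<j=O(m)$ with
$c_{i+1}\cdots c_{i+m}=c_{j+1}\cdots c_{j+m}$. Hence
\[
  \Phi=\det(yP_i,\,yP_j)=\pm\det(yP_{i+m},\,yP_{j+m})\in\Qb[V].
\]
Suppose that $\Phi\ne0$. The first expression gives $h_E(\Phi)\le(i+j)L(E)+o(m)$ for every $E$. If
$E$ has type $\theta$, the second gives $h_E(\Phi)\le-(i+j+2m)L(E)+o(m)$. Take degrees in
\eqref{eq:divg} and use Proposition~\ref{prop:two}:
\[
  0\le\sum_Eh_E(\Phi)\deg E\le-(i+j+2m)\deg D+(i+j)\deg D'+o(m)\le-2m\deg D+o(m).
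\]
This is false for large $m$. So $\Phi=0$ for some $i<j$.

The matrices $P_i$ and $P_j$ are defined over $K$. After conjugating, we may thus assume that
$\theta=\xi$. Evaluate $\Phi$ at $x_n$ for a large $n$. By (R2), $a$ has two prefixes $u,u'$ of
different lengths such that $(1,-\xi)M(u)$ and $(1,-\xi)M(u')$ are proportional; the empty prefix
has the identity matrix. By \eqref{eq:conv}, $\xi_{|u|+1}=\xi_{|u'|+1}$. This number is then fixed
by the M\"obius map of a nonempty word, whose lower left entry is nonzero. So it has degree at most
two over $K$, and so has $\xi$.\qed

\section{Remarks on the hypotheses}

\begin{remark}
We do not obtain the full $p$-adic analogue of Bugeaud's theorem. Theorem~\ref{thm:A} leaves out
the automatic words without frequencies, such as the word that follows the Thue--Morse word on the
intervals $[4^n,2\cdot4^n)$ and the Rudin--Shapiro word elsewhere. For these, and for general words
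of linear complexity, the best result is still that of \cite{CCMT25}. In the proof of
Theorem~\ref{thm:C}, frequencies are used only in Lemma~\ref{lem:hyp}. Without them there can be
several growth rates, and one of these may vanish on an edge while the others stay positive. The
proof of Lemma~\ref{lem:edge} then breaks down.
\end{remark}

\begin{remark}
The hypothesis $\xi\notin K$ supplies the second class $D_2$, and with it the inequality
$\deg D\ge\deg D'$ in the count. We do not know whether Theorem~\ref{thm:C} holds without it. This
is why rational values remain possible in Theorems~\ref{thm:A} and~\ref{thm:B} for a general floor
function.
\end{remark}

\end{document}
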